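\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Recurrent L\'evy processes conditioned to avoid a set]
{Recurrent L\'evy processes conditioned to avoid a bounded set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We condition a recurrent non-lattice L\'evy process, on the line or in the plane, to avoid a bounded set up to a deterministic time tending to infinity. No assumption is made on moments, densities or regular variation. We prove a ratio limit theorem for the survival probabilities and deduce that the conditioned laws converge to a Doob $h$-transform whenever $h$ is positive at the starting point. For an interval and a process which is not compound Poisson, the limit exists from every point outside the interval. The case of a single point answers a question of Takeda. On the line we also determine, in terms of the mean ladder heights, whether the conditioned process tends to $+\infty$, tends to $-\infty$ or oscillates.
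\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurrent process enters every sufficiently large set, so conditioning it never to do so requires a limit. If $T$ is the entrance time of the set and $\Lambda$ is an event determined by the path up to time $t$, the direct formulation is
\begin{equation}\label{cond}
 \lim_{s\to\infty}\mP^x(\Lambda\mid s<T).
\end{equation}
A common substitute is
\begin{equation}\label{cond_exp}
 \lim_{q\searrow0}\mP^x(\Lambda,\,t<e_q\mid e_q<T),
\end{equation}
with an independent exponential time $e_q$ of rate $q$. The second limit involves only the Laplace transform of $T$, whereas the first depends on its tail.

For random walks the tail is well understood. The ratio theorem of Kesten and Spitzer \cite{KS} covers recurrent lattice walks, and non-lattice versions are due to Ornstein \cite{Orn} and Port and Stone \cite{PS67}. Vysotsky \cite{Vys} studied the conditioned walk when the variance is finite, and Uchiyama \cite{Uch} found the long-time behaviour of integer-valued walks conditioned to avoid zero.

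In continuous time, the recurrent potential theory behind \eqref{cond_exp} goes back to Port and Stone \cite{PS71}. Stable processes were conditioned to avoid an interval by D\"oring, Kyprianou and Wei{\ss}mann \cite{DKW}. Our starting point is the work of D\"oring, Watson and Wei{\ss}mann \cite{DWW}. They proved that \eqref{cond_exp} exists for an interval if the process has zero mean and finite variance and is not compound Poisson. Following Pant\'i \cite{Pan}, Takeda and Yano \cite{TY} obtained \eqref{cond_exp} for a single point and recurrent processes whose characteristic exponent satisfies
\begin{equation}\label{TYcond}
 \int_{\mR}\frac{\dd\theta}{|q+\Psi(\theta)|}<\infty,\qquad q>0.
\end{equation}
Under the same condition Iba \cite{Iba25} treated bounded $F_\sigma$-sets; see also Iba and Rivero \cite{IR}. Condition \eqref{TYcond} allows infinite variance, but it excludes the Cauchy process and all processes of bounded variation.

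The results on deterministic times that we know of need scaling assumptions. Grzywny and Ryznar \cite{GR} and Grzywny, Le\.zaj and Mi\'sta \cite{GLM} give bounds and asymptotics for the tail of $T$ under weak scaling or regular variation. Iba \cite[Theorem B.1]{Iba26} proves the analogue of \eqref{cond} for Kac killing when the resolvent is regularly varying. For general L\'evy processes and the set $\{0\}$, Takeda \cite[Section 1.1]{Tak} records \eqref{cond} as an open problem.

In this article we establish \eqref{cond} without such assumptions. Compared with the main theorem of \cite{DWW}, the exponential time becomes deterministic, the moment condition is dropped, and general bounded sets and planar processes are allowed. Regular variation is replaced by a one-sided growth bound for the resolvent (Lemma \ref{lem_growth}), which turns out to hold for every process under consideration.

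We first fix notation and collect the standard facts that we use; see Bertoin \cite{Ber} and Sato \cite{Sat}.

\smallskip\noindent
\textbf{L\'evy processes:} Under $\mP^x$, the canonical c\`adl\`ag process $\xi$ is a L\'evy process in $\mR^d$ started at $x$, and $\mP=\mP^0$. We write $\mE[e^{\ii\theta\cdot\xi_t}]=e^{-t\Psi(\theta)}$ and denote the L\'evy measure, semigroup and resolvent by $\Pi$, $P_t$ and $R_q$. The filtration $(\cF_t)$ is the right-continuous, universally completed natural filtration, and measurable means universally measurable. Throughout we assume:
\[
 (\mathbf A)\qquad \xi\text{ is recurrent and is not confined to a proper closed subgroup of }\mR^d .
\]
Then $d\in\{1,2\}$, and $\xi$ visits each non-empty open set almost surely. For $d=1$, every recurrent process which is not compound Poisson satisfies $(A)$. In that dimension we put $\sigma^2=\mE[\xi_1^2]\in(0,\infty]$, with $1/\infty=0$. The \emph{finite variance case} means $d=1$ and $\sigma^2<\infty$.

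Let $T_B=\inf\{t\ge0:\xi_t\in B\}$. On the set to be avoided we assume:
\begin{align*}
 (\mathbf B)\qquad &B\text{ is a bounded Borel set, and }\inf_{x\in O}\mP^x(T_B\le t_0)>0\\
 &\text{for some non-empty open set $O$ and some }t_0<\infty.
\end{align*}
Every bounded Borel set with an interior point satisfies $(B)$. If the resolvent is absolutely continuous, then so does every bounded non-polar Borel set, because the $1$-excessive function $x\mapsto\mE^x[\exp(-\inf\{t>0:\xi_t\in B\})]$ is then lower semicontinuous. In particular, under \eqref{TYcond} all non-empty bounded Borel sets satisfy $(B)$.

\smallskip\noindent
\textbf{Killed processes and $h$-transforms:} Let $T=T_B$. A function $h\ge0$ is harmonic for the killed process if $\mE^x[h(\xi_t);t<T]=h(x)$ for all $x$ and $t$. If $h(x)>0$, the $h$-transform $\mP_h^x$ is the law on c\`adl\`ag paths such that
\begin{equation}\label{htrafo}
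 \mP_h^x(\Lambda,\,S<\infty)=\frac1{h(x)}\mE^x[h(\xi_S);\Lambda,\,S<T],\qquad\Lambda\in\cF_S,
\end{equation}
for deterministic times $S$. By the strong Markov property, \eqref{htrafo} then holds for all stopping times.

\smallskip\noindent
\textbf{Ladder heights:} Let $d=1$ and let $\xi$ be recurrent and not compound Poisson. Denote by $U_+$ and $U_-$ the potential measures of the ascending and descending ladder height subordinators, and by $m_\pm\in(0,\infty]$ their means at time one. Both means are finite if $\sigma^2<\infty$ \cite[Chapter 4]{Don}. The functions $U_\pm(x)=U_\pm([0,x])$ are subadditive. By renewal theory, $U_\pm(x)/x\to1/m_\pm$, and $U_\pm([x,x+1])$ is bounded and tends to zero if $m_\pm=\infty$.

Put $\tau=T_{(-\infty,0]}$; from a starting point $x>0$ this equals $T_{(-\infty,0)}$ almost surely. With a suitable normalisation of the local times, \cite[Theorem VI.20]{Ber} states that
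\begin{equation}\label{halfgreen}
 \mE^x\int_0^\tau g(\xi_s)\,\dd s=\int_{[0,x]}U_-(\dd u)\int_{[0,\infty)}U_+(\dd y)\,g(x-u+y)
\end{equation}
for $x>0$ and $g\ge0$. Moreover, for $x,z>0$ (see Chaumont and Doney \cite{CD}),
\begin{equation}\label{halfharm}
 \mE^x[U_-(\xi_t);t<\tau]=U_-(x),\qquad
 \lim_{q\searrow0}\frac{\mP^z(e_q<\tau)}{\mP^x(e_q<\tau)}=\frac{U_-(z)}{U_-(x)}.
\end{equation}
The transform by $U_-$ of the process killed at $\tau$ is the process conditioned to stay positive.

\section{Main results}

The harmonic function is built from a smoothed potential kernel. Under $(A)$ there are $\gamma,\delta>0$ such that
\begin{equation}\label{ellip}
 \Re\Psi(\theta)\ge\gamma|\theta|^2,\qquad|\theta|\le\delta.
\end{equation}
Fix an even, strictly positive probability density $f$ in the Schwartz class whose Fourier transform $\hat f$ is non-negative and vanishes for $|\theta|\ge\delta$. Both \eqref{ellip} and the existence of $f$ are checked at the start of Section \ref{sec_proofs}. Set
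\[
 c(q)=R_qf(0),\qquad\varphi_q(x)=c(q)-R_qf(x).
\]
Recurrence gives $c(q)\to\infty$ as $q\searrow0$. Fourier inversion and $\hat f(0)=1$ then give
\begin{equation}\label{cfourier}
 c(q)\sim\frac1{(2\pi)^d}\int_{|\theta|\le\delta}\Re\frac1{q+\Psi(\theta)}\,\dd\theta .
\end{equation}

\begin{proposition}\label{prop_harm}
Assume $(A)$ and $(B)$, and let $T=T_B$. The limit $\varphi=\lim_{q\searrow0}\varphi_q$ exists, and
\begin{equation}\label{defh}
 h(x):=\varphi(x)-\mE^x[\varphi(\xi_T)]+\mE^x\int_0^Tf(\xi_s)\,\dd s
\end{equation}
is finite, non-negative, not identically zero and harmonic for the killed process. Moreover,
\[
 h(x)=\lim_{q\searrow0}c(q)\,\mP^x(e_q<T),\qquad x\in\mR^d.
\]
\end{proposition}

By \eqref{cfourier}, $h$ does not depend on $f$. Up to a constant factor it is the function which governs \eqref{cond_exp} in \cite{DWW,Iba25,TY}, in the settings of those papers. Proposition \ref{prop_harm}, including the use of test functions with compactly supported Fourier transform, belongs in essence to the theory of Port and Stone \cite{PS71}. We claim no novelty for it, and include a proof because we need the estimates obtained on the way.

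The central result is the corresponding limit at deterministic times.

\begin{theorem}\label{thm_ratio}
Assume $(A)$. There is a decreasing function $r:[0,\infty)\to(0,\infty)$, depending only on the process, such that for every set $B$ satisfying $(B)$,
\[
 \lim_{t\to\infty}\frac{\mP^x(t<T_B)}{r(t)}=h(x)\qquad\text{locally uniformly in }x\in\mR^d.
\]
Furthermore, $r(t+s)/r(t)\to1$ as $t\to\infty$ for each $s>0$, and $r(t)c(1/t)$ is bounded away from $0$ and $\infty$ for $t\ge1$.
\end{theorem}

This gives the conditioning.

\begin{theorem}\label{thm_cond}
Assume $(A)$ and $(B)$, and let $h(x)>0$. Then, for every $t\ge0$,
\[
 \lim_{s\to\infty}\ \sup_{\Lambda\in\cF_t}\big|\mP^x(\Lambda\mid s<T_B)-\mP_h^x(\Lambda)\big|=0.
\]
The limit \eqref{cond_exp} also equals $\mP_h^x(\Lambda)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_ratio} is a continuous-time counterpart of the theorems in \cite{KS,Orn,PS67}. Applying those to a skeleton of $\xi$ does not control $T_B$, since the process may visit $B$ between the observation times. A non-polar point, for example, is typically never seen by the skeleton.
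\end{remark}

For a general set, $h$ can vanish outside $B$, as it does for Brownian motion enclosed by $B$. For intervals we identify the zeros of $h$ and find the limit there too. Say that $\xi$ \emph{can cross $[a,b]$ from} $x<a$ if $\mP^x(\xi_{T_{[a,\infty)}}>b)>0$, and symmetrically for $x>b$.

\begin{theorem}\label{thm_interval}
Let $\xi$ be a recurrent L\'evy process on $\mR$ which is not compound Poisson. Let $B=[a,b]$ with $a\le b$, and assume $(B)$ if $a=b$. Then \eqref{cond} exists for every $x\notin[a,b]$, uniformly in $\Lambda\in\cF_t$.
\begin{enumerate}[(i)]
\item If $\sigma^2<\infty$, or if $\xi$ can cross $[a,b]$ from $x$, then $h(x)>0$ and the limit is $\mP_h^x$.
\item Otherwise $h(x)=0$. The limit is the law of $\xi$ conditioned to stay above $b$ if $x>b$, and below $a$ if $x<a$.
\end{enumerate}
\end{theorem}

The case $a=b=0$ solves the problem in \cite{Tak}. Our last theorem describes the conditioned paths at large times.

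\begin{theorem}\label{thm_drift}
Assume $(A)$ and $(B)$, and let $h(x)>0$. Then $|\xi_t|\to\infty$ almost surely under $\mP_h^x$. Suppose in addition that $d=1$ and $\xi$ is not compound Poisson.
\begin{enumerate}[(i)]
\item If $\sigma^2<\infty$, then
\[
 \mP_h^x\Big(\lim_{t\to\infty}\xi_t=\pm\infty\Big)=\frac12\pm\frac{x-\mE^x[\xi_{T_B}]}{2\sigma^2h(x)}.
\]
\item If $\sigma^2=\infty$, then at most one of $m_+,m_-$ is finite, and $\mP_h^x$-almost surely
\[
\begin{cases}
 \xi_t\to+\infty&\text{if }m_+<\infty,\\
 \xi_t\to-\infty&\text{if }m_-<\infty,\\
 \limsup_{t\to\infty}\xi_t=+\infty,\ \liminf_{t\to\infty}\xi_t=-\infty&\text{if }m_+=m_-=\infty.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Versions of (i) are in \cite{DWW} for intervals and in \cite{Tak} for points. Part (ii) is the analogue of Uchiyama's result \cite[Section 7]{Uch} for integer-valued walks avoiding zero. For stable processes of index $\alpha\in(1,2)$ avoiding zero, the three types of behaviour appear in \cite{Tak}.

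\section{Two examples}

Consider first the symmetric process with
\[
 \Psi(\theta)=\int_0^1(1-\cos\theta y)\frac{\dd y}y+\sum_{k\ge1}a_k^{-3/2}(1-\cos a_k\theta),\qquad a_k=2^{k!}.
\]
It is not compound Poisson, and it has zero mean, so it is recurrent. Its variance is infinite, and \eqref{TYcond} fails because $\Psi$ grows logarithmically. Hence neither \cite{DWW} nor \cite{Iba25} applies, even for the exponential clock.

By \eqref{cfourier}, $c(q)$ is comparable to $\int_0^1(q+\Psi(\theta))^{-1}\dd\theta$ for small $q$. We have $\Psi(\theta)\ge a_k^{1/2}\theta^2/3$ on $[0,1/a_k]$ and $\Psi(\theta)\ge\theta^2/6$ on $[0,1]$. Therefore
\[
 c(q)\le C(q^{-1/2}a_k^{-1/4}+a_k)=2Cq^{-2/5}\qquad\text{for }q=a_k^{-5/2}.
\]
On the other hand, $\Psi(\theta)\le C(a_k^{1/2}\theta^2+a_{k+1}^{-3/2})$, so that
\[
 c(q)\ge C^{-1}q^{-1/2}a_k^{-1/4}=q^{-1/2+o(1)}\qquad\text{for }q=a_{k+1}^{-3/2}.
\]
The jumps are unbounded in both directions, so $\xi$ can cross an interval $[a,b]$, $a<b$, from any $x\notin[a,b]$. By Theorem \ref{thm_ratio}, $\mP^x(t<T_{[a,b]})$ is at least a constant times $t^{-2/5}$ along one sequence of times and at most $t^{-1/2+o(1)}$ along another. In particular it is not regularly varying. Nevertheless \eqref{cond} exists. By symmetry and Theorem \ref{thm_drift}(ii), $m_+=m_-=\infty$ and the conditioned process oscillates.

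Second, let $\xi$ be the symmetric Cauchy process, or strictly stable of index $\alpha\in(1,2)$ with jumps of both signs. Both ladder height processes are stable subordinators of index less than one, so $m_+=m_-=\infty$. The process conditioned to avoid an interval therefore oscillates, while its modulus tends to infinity. This answers, for these processes, the question at the end of \cite[Section 2]{DWW}.

\section{Proofs}\label{sec_proofs}

We begin with the two facts used to define $h$. Let $\Sigma$ be the Gaussian covariance and $Q_R(\theta)=\theta\cdot\Sigma\theta+\int_{|y|\le R}(\theta\cdot y)^2\Pi(\dd y)$. The kernels of these quadratic forms decrease with $R$. A non-zero vector $e$ in all of them would make $e\cdot\xi$ deterministic, contrary to $(A)$. So some $Q_R$ is positive definite, and \eqref{ellip} follows from $\Re\Psi\ge Q_R/3$ on $\{|\theta|\le1/R\}$.

To construct $f$, take a non-zero, even, smooth $\chi\ge0$ supported in $\{|\theta|<\delta/2\}$. Normalise the square of its inverse Fourier transform to a probability density $f_0$. This density is analytic, hence positive almost everywhere, and $f=f_0*f_0$ has the required properties.

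Write $f_y=f(\cdot-y)$ and $\lambda(\dd\theta)=(2\pi)^{-d}\hat f(\theta)\dd\theta$. Then
\begin{equation}\label{fourier}
 P_tf(x)=\int e^{\ii\theta\cdot x-t\Psi(\theta)}\lambda(\dd\theta),\qquad
 R_qf(x)=\int\frac{e^{\ii\theta\cdot x}}{q+\Psi(\theta)}\lambda(\dd\theta).
\end{equation}
Hence $\|qR_qf\|_\infty\to0$ as $q\searrow0$ and $\|P_tf\|_\infty\to0$ as $t\to\infty$. Since $f$ is bounded below on compact sets, it follows that
\begin{equation}\label{conc}
 \lim_{t\to\infty}\|P_tg\|_\infty=0\quad\text{for every bounded $g$ vanishing at infinity.}
\end{equation}

We shall compare $T_B$ with another killing time, so it is convenient to treat both together. Call a random time $T$, possibly defined on an extension of the probability space, \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(T1)] $T$ is a stopping time of a filtration in which $\xi$ is a L\'evy process. For every $(\cF_t)$-stopping time $S$, given $\cF_S$ and the event $\{S<T\}$, the pair $(\xi_{S+\cdot},T-S)$ has the law of $(\xi,T)$ under $\mP^{\xi_S}$.
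\item[(T2)] There is $\rho<\infty$ such that $|\xi_T|\le\rho$ on $\{T<\infty\}$.
\item[(T3)] $\inf_{x\in O}\mP^x(T\le t_0)>0$ for some non-empty open set $O$ and some $t_0$.
\end{enumerate}
Under $(B)$ the time $T_B$ is admissible. Let $K$ be the closed unit ball. By the lack of memory of $e_1$ and right-continuity of the paths,
\[
 \zeta=\inf\Big\{t\ge0:\int_0^t\1_K(\xi_s)\,\dd s>e_1\Big\}
\]
is admissible as well. We prove Proposition \ref{prop_harm} and Theorems \ref{thm_ratio} and \ref{thm_cond} for an arbitrary admissible $T$.

Write $Gg(x)=\mE^x\int_0^Tg(\xi_s)\dd s$ and $G(x,A)=G\1_A(x)$, and use the symbol $G_L$ when $T=T_L$. Constants $C$ may depend on the process, on $f$ and on $T$, and may change from line to line.

\subsection{Finiteness of the killed potential}

A function is called rapidly decreasing if it is $O((1+|x|)^{-n})$ on $\mR^d$ for every $n$.

\begin{lemma}\label{lem_green}
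Let $T$ be admissible. Then $T<\infty$ almost surely, and $Gg$ is bounded for every rapidly decreasing $g\ge0$. Moreover, $G_Kf_y(x)\le C$ for all $|x|\le2$ and $y\in\mR^d$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $L$ be a closed ball. Choose a closed ball in $O$ with centre $z$ and radius $2\varepsilon$, and cover $L$ by finitely many balls of radius $\varepsilon$. By $(A)$ there is $t'$ such that, from each of their centres, $\xi$ comes within $\varepsilon$ of $z$ before time $t'$ with probability at least $1/2$. By translation the same holds from every point of $L$, with $2\varepsilon$ in place of $\varepsilon$. So (T1) and (T3) give $p>0$ and $t_1<\infty$ with $\mP^x(T\le t_1)\ge p$ for $x\in L$.

Put $S_0=0$ and $S_{n+1}=t_1+\inf\{t\ge S_n:\xi_t\in L\}$. These times are finite and $\mP^x(S_n<T)\le(1-p)^n$. Thus $T<\infty$. Summing over the intervals $[S_n,S_{n+1})$ gives, for $g\ge0$,
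\begin{equation}\label{trials}
 \|Gg\|_\infty\le p^{-1}\big(t_1\|g\|_\infty+\|G_Lg\|_\infty\big).
\end{equation}
Taking $g=\1_L$ shows that $\sup_xG(x,L)<\infty$.

\textbf{Step 2:} Let $K'=\frac12K$ and $|x|\le2$. If $|x'-x|\le1/2$, translating the path gives $G_K(x,y+K)\le G_{K'}(x',y+2K)$. We average over $x'$ and use Hunt's switching identity \cite[Theorem II.5]{Ber}, which says that $G_{K'}$ is adjoint, with respect to Lebesgue measure, to the corresponding operator $\hat G_{K'}$ of $-\xi$. This yields
\[
 G_K(x,y+K)\le C\int_{3K}G_{K'}(x',y+2K)\,\dd x'
 =C\int_{y+2K}\hat G_{K'}(z,3K)\,\dd z\le C,
\]
by Step 1 applied to $-\xi$. The bound is uniform in $y$, which proves the last assertion.

\textbf{Step 3:} For arbitrary $x$, choose points $x=x_0,\dots,x_n=0$ with $|x_i-x_{i-1}|\le1$ and $n\le|x|+1$. Let $\xi$ visit $x_1+K,\dots,x_n+K$ in this order. Step 2 applies to each stage after a translation, so $G_K(x,y+K)\le C(1+|x|)$ for all $x,y$. The strong Markov property at $T_{y+K}$ now gives $\sup_xG_K(x,y+K)\le C(2+|y|)$. Hence $G_Kg$ is bounded for rapidly decreasing $g$, and \eqref{trials} with $L=K$ completes the proof.
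\end{proof}

\subsection{Harmonicity of \texorpdfstring{$h$}{h}}

Our dominating function will be $1+D$, where
\[
 D(x)=\int\frac{1-\cos\theta\cdot x}{|\Psi(\theta)|}\lambda(\dd\theta).
\]
Using \eqref{ellip} and $|1-e^{-t\Psi}|\le t|\Psi|$, we have
\begin{equation}\label{Dprop}
 D(x)\le C|x|^2,\qquad D(x+y)\le2D(x)+2D(y),\qquad\mE[D(\xi_t)]\le Ct.
\end{equation}
In addition,
\begin{equation}\label{sublin}
 D(x)=o(|x|)\text{ as }|x|\to\infty,\quad\text{except in the finite variance case.}
\end{equation}
Indeed, for $d=2$ the bound \eqref{ellip} gives $D(x)\le C\log(2+|x|)$. For $d=1$ and $\sigma^2=\infty$, Fatou's lemma shows that $\Re\Psi(\theta)/\theta^2\to\infty$ as $\theta\to0$. The claim then follows by substituting $u=\theta x$ and using dominated convergence.

The strong Markov property at $T$, applied to $R_qf_y=c(q)-\varphi_q(\cdot-y)$, gives
\begin{equation}\label{entrance}
\begin{split}
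 c(q)\mP^x(e_q<T)={}&\varphi_q(x-y)-\mE^x[e^{-qT}\varphi_q(\xi_T-y)]\\
 &+\mE^x\int_0^Te^{-qs}f_y(\xi_s)\,\dd s .
\end{split}
\end{equation}
In the next proof, subsequential limits are identified up to a linear function, as in Spitzer's treatment of lattice walks \cite[Chapter VII]{Spi}.

\begin{lemma}\label{lem_phi}
We have $-C\le\varphi_q\le C(1+D)$ for all $q>0$. As $q\searrow0$, $\varphi_q$ converges locally uniformly to a Lipschitz function $\varphi\in C^2$, which satisfies
\begin{equation}\label{phiprop}
 \partial_j\partial_k\varphi(x)=\int\frac{\theta_j\theta_ke^{\ii\theta\cdot x}}{\Psi(\theta)}\lambda(\dd\theta),
 \qquad P_t\varphi-\varphi=\int_0^tP_sf\,\dd s .
\end{equation}
The function $\varphi$ is unbounded above. If $d=1$, then $\varphi(x)/|x|\to1/\sigma^2$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{ellip} and \eqref{fourier}, the second derivatives of $\varphi_q$ are bounded uniformly in $q$ and $x$, and converge uniformly to the integral in \eqref{phiprop}. With $\beta_q=\nabla\varphi_q(0)$ we therefore have $|\varphi_q(x)-\beta_q\cdot x|\le C|x|^2$.

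Use \eqref{entrance} with $T=T_K$ and $y=0$. Its left side is non-negative. If $\beta_q\ne0$, the choice $x=-2\beta_q/|\beta_q|$ gives $0\le-2|\beta_q|+|\beta_q|+C$, so $\beta_q$ is bounded. The same identity for general $x$ then gives $\varphi_q\ge-C$. Since $\varphi_q(x)+\varphi_q(-x)\le2D(x)$, the upper bound follows.

Along any sequence $q\searrow0$ on which $\beta_q$ converges, $\varphi_q$ converges locally uniformly. Two such limits differ by a linear function bounded by $C(1+D)$. Outside the finite variance case this function vanishes by \eqref{sublin}. So $\varphi$ exists, and $\varphi(x)=o(|x|)$.

In the finite variance case the mean is zero, so $\Im\Psi(\theta)=\int(\theta y-\sin\theta y)\Pi(\dd y)$ and
\[
 \int_{\mR}\frac{|\Im\Psi(\theta)|}{|\theta|^3}\,\dd\theta
 \le\int y^2\,\Pi(\dd y)\int_{\mR}\frac{|u-\sin u|}{|u|^3}\,\dd u<\infty .
\]
Together with \eqref{ellip}, this allows dominated convergence in $\beta_q=\int\theta\,\Im\frac1{q+\Psi}\,\dd\lambda$ and in $\varphi_q$. We obtain
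\[
 \varphi(x)=\int(1-\cos\theta x)\Re\frac1{\Psi(\theta)}\lambda(\dd\theta)
 +\int\sin(\theta x)\Im\frac1{\Psi(\theta)}\lambda(\dd\theta).
\]
The second integral is $o(|x|)$ by dominated convergence. The first is asymptotic to $|x|/\sigma^2$, because $\theta^2/\Psi(\theta)\to2/\sigma^2$ as $\theta\to0$.

Next let $q\searrow0$ in \eqref{entrance} with $T=T_K$ and arbitrary $y$. For $|x|=2$, Lemma \ref{lem_green} and Taylor expansion at $-y$ give
\[
 0\le\nabla\varphi(-y)\cdot\big(x-\mE^x[\xi_{T_K}]\big)+C.
\]
Choosing $x$ in the direction opposite to $\nabla\varphi(-y)$ shows that $|\nabla\varphi(-y)|\le C$.

Finally, $P_t\varphi_q-\varphi_q=\int_0^tP_s(f-qR_qf)\dd s$. By \eqref{Dprop} we may pass to the limit, which gives the second identity in \eqref{phiprop}. Its right side tends to infinity with $t$ by recurrence, so $\varphi$ is unbounded above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_harm}]
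Let $q\searrow0$ in \eqref{entrance}, using (T2) and Lemmas \ref{lem_green} and \ref{lem_phi}. This shows that $c(q)\mP^x(e_q<T)\to h(x)$ and that
\begin{equation}\label{htransl}
 h(x)=\varphi(x-y)-\mE^x[\varphi(\xi_T-y)]+Gf_y(x)\qquad\text{for every }y\in\mR^d .
\end{equation}
The same lemmas give
\begin{equation}\label{hbounds}
 |h-\varphi|\le C,\qquad c(q)\mP^x(e_q<T)\le C(1+D(x)).
\end{equation}
In particular $h$ is finite, non-negative and unbounded. By (T1),
\[
 \mE^x\big[c(q)\mP^{\xi_t}(e_q<T);t<T\big]=c(q)\mP^x(t+e_q<T).
\]
The right side differs from $c(q)\mP^x(e_q<T)$ by at most $tqc(q)$, which tends to zero. The left side tends to $\mE^x[h(\xi_t);t<T]$ by \eqref{Dprop} and \eqref{hbounds}. Hence $h$ is harmonic.
\end{proof}

\subsection{The order of the survival probability}

We now pass from Laplace transforms to tails. The following lemma takes the place of regular variation. Dilating the set where $\Psi$ is small, as we do in its proof, is a device familiar from estimates of concentration functions; compare Hal\'asz \cite{Hal}.

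\begin{lemma}\label{lem_growth}
There is $C_0<\infty$ such that, for every integer $k\ge1$,
\[
 \limsup_{q\searrow0}\frac{c(4^{-k}q)}{c(q)}\le C_02^k .
\]
\end{lemma}

\begin{proof}
We use the classical inequality $|\Psi(n\theta)|\le n^2|\Psi(\theta)|$ for integers $n\ge1$. To see it, note that for $|z|=1$,
\[
 |1-z^n-n(1-z)|\le\tfrac12n(n-1)|1-z|^2=n(n-1)\Re(1-z).
\]
Put $z=e^{\ii\theta\cdot\xi_t}$, take expectations, divide by $t$ and let $t\searrow0$.

Define $N(q)=\int_{|\theta|\le\delta}(q+|\Psi(\theta)|)^{-2}\dd\theta$. Since $\Re\Psi\ge0$, we have $|q+\Psi|^2\ge(q+|\Psi|)^2/2$. Differentiating \eqref{fourier} therefore gives $|c'(q)|\le N(q)$. Also, since $\hat f\ge1/2$ near zero and \eqref{ellip} holds,
\[
 c(q)=\int\frac{q+\Re\Psi}{|q+\Psi|^2}\,\dd\lambda
 \ge q\int\frac{\dd\lambda}{(q+|\Psi|)^2}\ge\frac{qN(q)}{2(2\pi)^d}-Cq .
\]
In the integral defining $N(q/n^2)$, the region $\delta/n<|\theta|\le\delta$ contributes at most a constant $C_n$. On the remaining region we use $q/n^2+|\Psi(\theta)|\ge(q+|\Psi(n\theta)|)/n^2$ and change variables. The result is
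\[
 N(q/n^2)\le n^{4-d}N(q)+C_n\le n^3N(q)+C_n .
\]
As $N$ is decreasing, it follows for fixed $k$ that
\[
 c(4^{-k}q)-c(q)\le\sum_{j=1}^k3\cdot4^{-j}q\,N(4^{-j}q)\le6\cdot2^kqN(q)+O(q).
\]
Divide by $c(q)$ and use the lower bound for $c(q)$ above.
\end{proof}

The function $r$ is defined through the reference time $\zeta$. Set
\[
 w_t(x)=\mP^x(t<\zeta),\qquad r(t)=\int_Kw_t(y)\,\dd y,\qquad
 v_t=f*w_t,\qquad g_t=f*(\1_Kw_t).
\]
All four decrease to zero as $t\to\infty$, and $w_t\ge e^{-t}$. The Feynman--Kac formula reads $1-w_t=\int_0^tP_s(\1_Kw_{t-s})\dd s$. Convolving with $f$ gives
\begin{equation}\label{FK}
 1-v_t=\int_0^tP_sg_{t-s}\,\dd s .
\end{equation}
Take Laplace transforms in $t$ at the point $x=0$, and note that $R_qf_y(0)=c(q)+O(1)$ uniformly in $y\in K$. Since $v_t(0)\to0$, we find
\begin{equation}\label{rlaplace}
 \tilde r(q):=\int_0^\infty e^{-qt}r(t)\,\dd t\sim\frac1{qc(q)},\qquad q\searrow0 .
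\end{equation}

\begin{lemma}\label{lem_r}
For $t\ge1$,
\begin{equation}\label{rbounds}
 C^{-1}\le r(t)c(1/t)\le C,\qquad\int_0^tr(s)\,\dd s\le Ctr(t),\qquad r(t/2)\le Cr(t).
\end{equation}
If $T$ is admissible, then for all $x\in\mR^d$ and $t\ge0$,
\begin{equation}\label{tail}
 \mP^x(t<T)\le C(1+D(x))r(t),
\end{equation}
and for each fixed $s>0$,
\begin{equation}\label{local}
 \sup_x\frac{\mP^x(t-s<T\le t)}{1+D(x)}=o(r(t)),\qquad t\to\infty .
\end{equation}
In particular $r(t-s)/r(t)\to1$.
\end{lemma}

\begin{proof}
Since $r$ decreases,
\[
 tr(t)\le\int_0^tr(s)\,\dd s\le e\,\tilde r(1/t),\qquad
 \tilde r(4^{-k}/t)\le e\,\tilde r(1/t)+4^ktr(t).
\]
Multiply the last inequality by $c(1/t)/t$. By \eqref{rlaplace} and Lemma \ref{lem_growth},
\[
 4^k\liminf_{t\to\infty}r(t)c(1/t)\ge2^k/C_0-e,
\]
and the right side is positive for large $k$. Together with \eqref{rlaplace} and the first two inequalities, this proves the first two assertions of \eqref{rbounds}. The third follows from $r(t/2)\le\frac2t\int_0^tr(s)\dd s$.

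Next, $(1-e^{-1})\mP^x(t<T)\le\mP^x(e_{1/t}<T)$. So \eqref{hbounds} and \eqref{rbounds} give \eqref{tail} for $t\ge1$, and for $t<1$ it is trivial.

For $t>2s$, the Markov property at time $t/2$ gives
\[
 \mP^x(t-s<T\le t)\le\mP^x(t/2<T)\,\sup_z\mP^z(t/2-s<T\le t/2).
\]
The first factor is at most $C(1+D(x))r(t)$. By (T2), for any $M>0$ the second is at most
\[
 \sup_z\mP^z(|\xi_{t/2-s}|\le\rho+M)+\mP\Big(\sup_{u\le s}|\xi_u|>M\Big).
\]
Let $t\to\infty$, using \eqref{conc}, and then $M\to\infty$. This proves \eqref{local}. For the last assertion take $T=\zeta$ and integrate over $K$.
\end{proof}

\subsection{The ratio limit theorem}

We first determine the shape of $v_t$ up to an additive constant. Let $\pi_t$ be the probability measure $\1_K(y)w_t(y)\dd y/r(t)$, so that $g_t=r(t)\,f*\pi_t$. Put
\[
 \Delta_t=\frac{v_t}{r(t)}-\varphi*\pi_t .
\]

\begin{lemma}\label{lem_delta}
As $t\to\infty$, $\Delta_t(x)-\Delta_t(0)\to0$ locally uniformly in $x$.
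\end{lemma}

\begin{proof}
\textbf{Step 1:} We show that the Hessian of $\Delta_t$ tends to zero uniformly. Let $W_t(\theta)=\int_Ke^{-\ii\theta\cdot y}w_t(y)\dd y$. Since $w_t$ decreases in $t$,
\[
 |W_t|\le r(t),\qquad|W_{t-s}-W_t|\le r(t-s)-r(t).
\]
By \eqref{fourier}, \eqref{phiprop} and \eqref{FK},
\[
 \partial_j\partial_k\Delta_t(x)=\int\frac{\theta_j\theta_ke^{\ii\theta\cdot x}}{r(t)}
 \Big(\int_0^te^{-s\Psi}(W_{t-s}-W_t)\,\dd s-\frac{e^{-t\Psi}W_t}{\Psi}\Big)\lambda(\dd\theta).
\]
From \eqref{ellip} we have $\int|\theta|^2e^{-s\Re\Psi}\dd\lambda\le C(1+s)^{-3/2}$. Hence
\[
 \|\nabla^2\Delta_t\|_\infty\le C\int_0^t\Big(\frac{r(t-s)}{r(t)}-1\Big)\frac{\dd s}{(1+s)^{3/2}}
 +C\int e^{-\gamma t|\theta|^2}\lambda(\dd\theta).
\]
The last term tends to zero. The integral over $[0,t/2]$ tends to zero by Lemma \ref{lem_r} and dominated convergence. The integral over $[t/2,t]$ is at most $Ct^{-3/2}r(t)^{-1}\int_0^tr(s)\dd s\le Ct^{-1/2}$.

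\textbf{Step 2:} We show that $\Theta(x):=\limsup_{t\to\infty}|\Delta_t(x)|$ is finite and $o(|x|)$. By \eqref{Dprop}, \eqref{tail} and Lemma \ref{lem_phi}, $|\Delta_t|\le C(1+D)$. In view of \eqref{sublin}, only the finite variance case remains.

In that case \eqref{fourier} gives $c(q)\sim1/(\sigma\sqrt{2q})$. Let $h_\zeta$ be the function \eqref{defh} for $T=\zeta$. Proposition \ref{prop_harm} and \eqref{rlaplace} give the asymptotics of the Laplace transforms of the decreasing functions $t\mapsto w_t(x)$ and $r$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} then yield
\[
 \sqrt t\,w_t(x)\to\sigma\sqrt{2/\pi}\,h_\zeta(x),\qquad\sqrt t\,r(t)\to\sigma\sqrt{2/\pi}.
\]
By \eqref{tail} and dominated convergence, $v_t(x)/r(t)\to f*h_\zeta(x)$. As $h_\zeta-\varphi$ is bounded and $\varphi$ is Lipschitz, $|f*h_\zeta-\varphi*\pi_t|\le C$. So $\Theta$ is bounded.

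\textbf{Step 3:} For a unit vector $e$ and $R>0$, Taylor's formula gives
\[
 |e\cdot\nabla\Delta_t(0)|\le\frac{|\Delta_t(Re)|+|\Delta_t(0)|}R+CR\,\|\nabla^2\Delta_t\|_\infty .
\]
Let $t\to\infty$ and then $R\to\infty$. By Steps 1 and 2, $\nabla\Delta_t(0)\to0$. Another application of Step 1 proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ratio}]
The properties of $r$ are contained in Lemma \ref{lem_r}. Let $T$ be admissible and let $x$ range over a fixed compact set; all estimates below are uniform on this set. Applying the strong Markov property at $T$ in \eqref{FK} gives
\begin{equation}\label{exact}
 \mP^x(t<T)=v_t(x)-\mE^x[v_{t-T}(\xi_T);T\le t]+\mE^x\int_0^{t\wedge T}g_{t-u}(\xi_u)\,\dd u .
\end{equation}
We compare this with
\[
 J_t(x)=v_t(x)-\mE^x[v_t(\xi_T)]+\mE^x\int_0^Tg_t(\xi_u)\,\dd u .
\]
Integrating \eqref{htransl} against $\pi_t(\dd y)$ shows that
\[
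 \frac{J_t(x)}{r(t)}=h(x)+\Delta_t(x)-\mE^x[\Delta_t(\xi_T)].
\]
This tends to $h(x)$ by Lemma \ref{lem_delta} and (T2). It remains to show that $\mP^x(t<T)-J_t(x)=o(r(t))$.

Let $F=\sup_{y\in K}f_y$. This function is rapidly decreasing, so $GF$ is bounded and, by (T1),
\[
 \mE^x\int_{u\wedge T}^TF(\xi_{u'})\,\dd u'\le C\,\mP^x(u<T),\qquad u\ge0 .
\]
We also have
\[
 g_u\le r(u)F,\qquad0\le g_{t-u}-g_t\le(r(t-u)-r(t))F,\qquad\sup_{|z|\le\rho}v_u(z)\le Cr(u).
\]
Fix $s>0$ and let $t>2s$. In both \eqref{exact} and $J_t(x)$, split the second term according to the value of $T$ and the third according to the value of $u$.
\begin{itemize}
\item On $[0,s]$, the contributions to \eqref{exact} and to $J_t(x)$ differ by at most
\[
 \sup_{|z|\le\rho}(v_{t-s}-v_t)(z)+s\|F\|_\infty(r(t-s)-r(t)).
\]
This is $o(r(t))$ by \eqref{local} for $\zeta$.
\item The contribution of $(s,\infty)$ to $J_t(x)$ is at most $Cr(t)\mP^x(s<T)$ in absolute value.
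\item The contribution of $(s,t/2]$ to \eqref{exact} is at most $Cr(t/2)\mP^x(s<T)$ in absolute value, and that of $(t/2,t-s]$ is at most $Cr(s)\mP^x(t/2<T)$.
\item The contribution of $(t-s,t]$ to \eqref{exact} is at most
\[
 \mP^x(t-s<T\le t)+s\,r(0)\,\mP^x(t/2<T)\,\|P_{t/2-s}F\|_\infty
\]
in absolute value. This is $o(r(t))$ by Lemma \ref{lem_r} and \eqref{conc}.
\end{itemize}
By \eqref{rbounds} and \eqref{tail}, the bounds in the second and third items are at most $Cr(s)r(t)$, with $C$ independent of $s$. Thus
\[
 |\mP^x(t<T)-J_t(x)|\le\big(Cr(s)+o(1)\big)r(t),\qquad t\to\infty .
\]
Letting $s\to\infty$ completes the proof.
\end{proof}

\subsection{Conditioning and \texorpdfstring{$h$}{h}-transforms}

\begin{proof}[Proof of Theorem \ref{thm_cond}]
For $s>t$ and $\Lambda\in\cF_t$, (T1) gives
\[
 \mP^x(\Lambda\mid s<T)=\mE^x[Z_s;\Lambda],\qquad
 Z_s=\1_{\{t<T\}}\frac{\mP^{\xi_t}(s-t<T)}{\mP^x(s<T)}.
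\]
By Theorem \ref{thm_ratio}, $Z_s\to\1_{\{t<T\}}h(\xi_t)/h(x)$ almost surely. Each $Z_s$ has mean one, and so does the limit, because $h$ is harmonic. Scheff\'e's lemma gives convergence in $L^1$, which is the first claim. For \eqref{cond_exp}, replace $Z_s$ by $e^{-qt}\1_{\{t<T\}}\mP^{\xi_t}(e_q<T)/\mP^x(e_q<T)$ and use Proposition \ref{prop_harm}, \eqref{hbounds} and dominated convergence.
\end{proof}

For the rest of Section \ref{sec_proofs} we take $T=T_B$. The next lemma expresses $h$ through the occupation measure far from $B$. It is used for both of the remaining theorems.

\begin{lemma}\label{lem_ell}
Let $d=1$ and $\ell_\pm(x)=h(x)\pm(x-\mE^x[\xi_T])/\sigma^2$. Then
\[
 \ell_+(x)=\lim_{R\to\infty}\frac{G(x,[1,R])}R,\qquad
 \ell_-(x)=\lim_{R\to\infty}\frac{G(x,[-R,-1])}R .
\]
In particular $\ell_\pm\ge0$.
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{htransl},
\[
 Gf_y(x)=h(x)+\mE^x[\varphi(\xi_T-y)-\varphi(x-y)].
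\]
This is bounded in $y$ because $\varphi$ is Lipschitz. Hence $\sup_yG(x,[y,y+1])<\infty$. Since
\[
 \Big|\int_1^Rf_y(u)\,\dd y-\1_{[1,R]}(u)\Big|\le\frac C{1+(u-1)^2}+\frac C{1+(u-R)^2},
\]
we get $G(x,[1,R])=\int_1^RGf_y(x)\dd y+O(1)$. By Lemma \ref{lem_phi}, uniformly in $|z|\le\rho$,
\[
 \frac1R\int_1^R\big(\varphi(z-y)-\varphi(x-y)\big)\dd y
 =\frac1R\int_{z-R}^{x-R}\varphi(u)\,\dd u+O(1/R)\longrightarrow\frac{x-z}{\sigma^2}.
\]
This proves the first limit, and the second is symmetric.
\end{proof}

When the interval cannot be crossed, the problem reduces to that of a half-line. For completeness we treat it by adapting the random walk argument of Bertoin and Doney \cite{BD}.

\begin{lemma}\label{lem_half}
Let $d=1$, let $\xi$ be recurrent and not compound Poisson, and let $x>0$. As $s\to\infty$, $\mP^x(\,\cdot\mid s<\tau)$ converges in total variation on each $\cF_t$ to the law of $\xi$ conditioned to stay positive.
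\end{lemma}

\begin{proof}
Write $p_s(z)=\mP^z(s<\tau)$. Under $\mP$, let $S_0=0$ and $S_{n+1}=\inf\{u>S_n:\xi_u\le\xi_{S_n}-x\}$. The increments of this sequence are independent and finite, with tail $p_s(x)$. For $y>0$ put $V(y)=\sum_{n\ge0}\mP(\xi_{S_n}>-y)$. By lack of memory,
\[
 \mP^y(e_q<\tau)\le\sum_{n\ge0}\mP(S_n\le e_q<S_{n+1},\,\xi_{S_n}>-y)\le V(y)\,\mP^x(e_q<\tau).
\]
Hence $V(y)\ge U_-(y)/U_-(x)$ by \eqref{halfharm}. For $z>x$, on the event $\{S_n\le s<S_{n+1},\,\xi_{S_n}>x-z\}$ the path stays above $-z$ up to time $s$. These events are disjoint, so
\[
 p_s(z)\ge p_s(x)\sum_{n\ge0}\mP(S_n\le s,\,\xi_{S_n}>x-z).
\]
The sum tends to $V(z-x)$, and subadditivity of $U_-$ gives
\[
 \liminf_{s\to\infty}\frac{p_s(z)}{p_s(x)}\ge\frac{U_-(z)}{U_-(x)}-1 .
\]
For $0<z\le x$ this inequality is trivial.

Fix $u\ge t$. On $\cF_u$, the two laws in the statement have densities $Z_s=\1_{\{u<\tau\}}p_{s-u}(\xi_u)/p_s(x)$ and $Z=\1_{\{u<\tau\}}U_-(\xi_u)/U_-(x)$. As $p_{s-u}\ge p_s$, we have $\liminf_sZ_s\ge Z-\1_{\{u<\tau\}}$. Their distance on $\cF_t$ is at most $\mE^x[(Z-Z_s)^+]$. By Fatou's lemma, with $Z$ as dominating function, its upper limit is at most $\mP^x(u<\tau)$. Now let $u\to\infty$.
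\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_interval}]
By symmetry we may suppose $x<a$. If $\sigma^2<\infty$, then $\ell_+\ge0$ gives $h(x)\ge(a-x)/\sigma^2>0$.

Next we show that $h$ cannot vanish both at $x$ and at a point $z>b$. If $h(z)=0$, harmonicity gives $Gh(z)=0$. By \eqref{hbounds} and continuity, $\varphi\le C$ on the support of $G(z,\cdot)$. Now $T\ge T_{(-\infty,b]}$, and $0$ lies in the support of $U_-$. So, by \eqref{halfgreen}, the support of $G(z,\cdot)$ contains $z+\operatorname{supp}U_+$. The set $\operatorname{supp}U_+$ is closed under addition, hence contains all positive multiples of some $\eta>0$. As $\varphi$ is Lipschitz, it is bounded above on $[z,\infty)$. In the same way, $h(x)=0$ implies that $\varphi$ is bounded above on $(-\infty,x]$. Both together contradict Lemma \ref{lem_phi}.

Let $S=T_{[a,\infty)}$, and suppose that $\xi$ can cross from $x$. Then $\{S<T\}=\{\xi_S>b\}$ has positive probability. Harmonicity and the strong Markov property give $\mE^x[h(\xi_S);S<T]\le h(x)$. So $h(x)=0$ would force a zero of $h$ above $b$, which we have excluded. Thus $h(x)>0$, and (i) follows from Theorem \ref{thm_cond}.

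If $\xi$ cannot cross from $x$, then $T=S$ almost surely under $\mP^x$. Lemma \ref{lem_ell} gives $\ell_+(x)=0$, which means $h(x)=0$ when $\sigma^2=\infty$. Lemma \ref{lem_half}, applied to $a-\xi$, gives the limit in (ii).
\end{proof}

\subsection{Long-time behaviour}

As in \cite{DWW}, we decompose the path at successive crossings.

\begin{proof}[Proof of Theorem \ref{thm_drift}]
\textbf{Step 1:} Let $L$ be a closed ball and $S=\inf\{u\ge t:\xi_u\in L\}$. By \eqref{htrafo},
\[
 \mP_h^x(S<\infty)\le\frac{\sup_Lh}{h(x)}\,\mP^x(t<T).
\]
The right side tends to zero as $t\to\infty$, so $|\xi_t|\to\infty$ almost surely.

From now on let $d=1$ and let $\xi$ not be compound Poisson. By the limit formula in Proposition \ref{prop_harm}, translating $B$ translates $h$. We may therefore assume $B\subset(-\infty,0]$, so that $\tau\le T$. For $z>0$ define
\[
 k(z)=\lim_{t\to\infty}\mE^z[h(\xi_t);t<\tau].
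\]
The limit is decreasing, and dominated convergence gives
\begin{equation}\label{kinv}
 k(z)=\mE^z[k(\xi_t);t<\tau],\qquad t\ge0 .
\end{equation}
Let $S_1^+=T_{[1,\infty)}$. Inductively, let $S_n^-$ be the first entrance into $(-\infty,0]$ after $S_n^+$, and $S_{n+1}^+$ the first entrance into $[1,\infty)$ after $S_n^-$. These times do not accumulate, as the paths are c\`adl\`ag. Put
\[
 \nu^x(\dd z)=\sum_{n\ge1}\mP^x(\xi_{S_n^+}\in\dd z,\,S_n^+<T).
\]
Since $|\xi_t|\to\infty$, the event $\{\xi_t\to+\infty\}$ is $\mP_h^x$-almost surely the disjoint union of the events $\{S_n^+<\infty,S_n^-=\infty\}$. Apply \eqref{htrafo} at the time $S_n^++t$ and let $t\to\infty$. This gives
\begin{equation}\label{plusinf}
 h(x)\,\mP_h^x(\xi_t\to+\infty)=\int k\,\dd\nu^x .
\end{equation}

\textbf{Step 2:} Suppose $m_+=\infty$. We show that $k=0$. Since $h-\varphi$ is bounded, $\varphi$ is Lipschitz and $\tau<\infty$, we have
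\[
 k(z)=\lim_{t\to\infty}\mE^z[\varphi(\xi_t-z);t<\tau].
\]
By \eqref{phiprop}, $\varphi(\xi_t-z)-\int_0^tf(\xi_s-z)\dd s$ is a c\`adl\`ag $\mP^z$-martingale starting at zero. Stop it at $t\wedge\tau$, and use $\varphi\ge-C$ and \eqref{halfgreen}. We obtain
\[
 k(z)\le C+\mE^z\int_0^\tau f(\xi_s-z)\,\dd s
 =C+\int_{[0,z]}U_-(\dd u)\int f(y-u)\,U_+(\dd y).
\]
The inner integral is bounded, and it tends to zero as $u\to\infty$ because $U_+([y,y+1])\to0$. So for every $\varepsilon>0$ there is $C_\varepsilon$ with $k\le C_\varepsilon+\varepsilon U_-$. By \eqref{kinv} and \eqref{halfharm},
\[
 k(z)\le C_\varepsilon\mP^z(t<\tau)+\varepsilon U_-(z).
\]
Let $t\to\infty$ and then $\varepsilon\searrow0$. Thus $k=0$, and \eqref{plusinf} gives $\mP_h^x(\xi_t\to+\infty)=0$.

\textbf{Step 3:} Suppose $m_+<\infty$. Put $\kappa=1/2$ if $\sigma^2<\infty$ and $\kappa=1$ otherwise. In both cases $h\ge\kappa\ell_+$ by Lemma \ref{lem_ell}. Write $G^\tau=G_{(-\infty,0]}$. From \eqref{halfgreen}, for $z>0$ and $R\ge1$,
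\begin{equation}\label{Gtau}
 \frac{G^\tau(z,[1,R])}R\le CU_-(z),\qquad
 \lim_{R\to\infty}\frac{G^\tau(z,[1,R])}R=\frac{U_-(z)}{m_+}.
\end{equation}
Since $G\ge G^\tau$, Lemma \ref{lem_ell} gives $h\ge\kappa U_-/m_+$ on $(0,\infty)$. By \eqref{halfharm}, also $k\ge\kappa U_-/m_+$. In particular $\int U_-\dd\nu^x<\infty$ by \eqref{plusinf}.

All time spent in $[1,\infty)$ lies in the intervals $[S_n^+,S_n^-)$, and $T$ lies in none of them. Hence $G(x,[1,R])=\int G^\tau(z,[1,R])\nu^x(\dd z)$. Divide by $R$ and use \eqref{Gtau} and dominated convergence to get
\[
 \ell_+(x)=\frac1{m_+}\int U_-\,\dd\nu^x .
\]
Combining this with \eqref{plusinf} and the lower bound for $k$ yields
\begin{equation}\label{lower}
 \mP_h^x(\xi_t\to+\infty)\ge\frac{\kappa\,\ell_+(x)}{h(x)} .
\end{equation}

\textbf{Step 4:} Steps 2 and 3 applied to $-\xi$ give the corresponding statements for $-\infty$, $m_-$ and $\ell_-$. If $\sigma^2<\infty$, both means are finite. The lower bound \eqref{lower} and its counterpart sum to one, so both are equalities. This is (i).

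If $\sigma^2=\infty$, then $\kappa\ell_\pm=h$. So $\mP_h^x(\xi_t\to\pm\infty)$ is one when $m_\pm<\infty$ and zero otherwise. In particular the means cannot both be finite. If both are infinite, then $|\xi_t|\to\infty$ while $\xi_t$ tends neither to $+\infty$ nor to $-\infty$, so the path oscillates. This is (ii).
\end{proof}

\section{Extension to killing by additive functionals}

Proposition \ref{prop_harm} and Theorems \ref{thm_ratio} and \ref{thm_cond} were proved for all admissible times, so they also apply when visits to a bounded set are penalised. Let $(I_t)_{t\ge0}$ be a finite, non-negative, continuous additive functional of $\xi$. Assume that $\int_0^\infty\1_{\{\xi_s\notin L\}}\dd I_s=0$ for some compact set $L$, and that $\inf_{x\in O}\mE^x[1-e^{-I_{t_0}}]>0$ for some non-empty open set $O$ and some $t_0$. One example is $\int_0^tV(\xi_s)\dd s$ for a non-zero continuous $V\ge0$ of compact support. Another, under \eqref{TYcond}, is a positive multiple of the local time at a point.

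\begin{corollary}
Assume $(A)$. Then $h_I(x)=\lim_{t\to\infty}\mE^x[e^{-I_t}]/r(t)$ exists locally uniformly in $x$, and $h_I$ is not identically zero. If $h_I(x)>0$, then, uniformly in $\Lambda\in\cF_t$,
\[
 \lim_{s\to\infty}\frac{\mE^x[e^{-I_s};\Lambda]}{\mE^x[e^{-I_s}]}
 =\frac{\mE^x[e^{-I_t}h_I(\xi_t);\Lambda]}{h_I(x)}.
\]
\end{corollary}

\begin{proof}
Let $T=\inf\{t:I_t>e_1\}$, so that $\mP^x(t<T\mid\cF_\infty)=e^{-I_t}$. Property (T1) follows from additivity and lack of memory, (T2) from right-continuity of the paths, and (T3) was assumed. Apply Theorems \ref{thm_ratio} and \ref{thm_cond} to $T$.
\end{proof}

For functionals carried by a compact set, this removes the regular variation hypothesis from \cite[Theorem B.1]{Iba26}.

\end{document}
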